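\documentclass[10pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,geometry,hyperref}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{teo}[prop]{Theorem}
\newtheorem*{main-teo}{Main Theorem}
\theoremstyle{definition}
\newtheorem{Def}[prop]{Definition}
\newtheorem*{obs*}{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\cof}{cof}
\newcommand{\K}{\mathbb K}
\newcommand{\M}{\mathcal M}

\title{Cofactors and the singular locus\\ of secant varieties to Grassmannians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Galgano and Staffolani proved that, for $3\le k\le N/2$ and $N\ge 7$, the secant variety of lines to $\Gr(k,N)$ is singular exactly along the closure of its distance-$2$ orbit. We give a short elementary proof. Every point outside that closure has a Zariski neighbourhood isomorphic to an open subset of an affine space. The isomorphism is a polynomial map which covers secant and tangent points alike, and it is inverted by taking cofactors of $3\times3$ matrices.
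\end{abstract}

\tableofcontents

\section*{Introduction}

The \emph{secant variety} $\sigma_2(\Gr(k,V))\subset\mathbb P(\bigwedge^kV)$ is the closure of the set of sums $[p+q]$ of two decomposable tensors. Such sums are distinguished by the \emph{Hamming distance} $d(p,q)$, the length of a shortest chain of lines in the Grassmannian from $[p]$ to $[q]$. Those with $d(p,q)=2$ form the \emph{distance-$2$ orbit} $\Sigma_2$. This paper gives a new proof of the following result of Galgano and Staffolani \cite{GS} (see Theorem \ref{thm:main}). They work in characteristic $0$, and the argument below holds over any algebraically closed field $\K$ of characteristic different from $2$.

\begin{main-teo}
Let $N=\dim V\ge7$ and $3\le k\le N/2$. Then
\[ \Sing\big(\sigma_2(\Gr(k,V))\big)=\overline{\Sigma_2}\ . \]
\end{main-teo}

The hard part is smoothness outside $\overline{\Sigma_2}$, especially at the points lying on tangent lines. In \cite{GS} the $\SL(V)$-orbits and their degenerations are classified, which reduces the question to one tensor. The tangent space at that tensor is then bounded by computing the square of its apolar ideal, separately for $k=3$ and $k\ge4$. Galgano \cite{Gal} later extended the theorem to cominuscule varieties by another method: he determines the orbits and their identifiability, and applies a result of Yoon and Seo relating identifiability to smoothness.

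We obtain smoothness by writing down local coordinates. A polynomial map $\Phi(A,D,s)$, depending on two matrices and a scalar, parametrizes the secant variety, and the tangent points occur at $s=-4$. From the tensor $\Phi(A,D,s)$ one reads off $A$, the $2\times2$ minors of $D$ multiplied by $s$, and its $3\times3$ minors multiplied by $s^2$. The identity $\cof(\cof M)=\det(M)\,M$ for $3\times3$ matrices then returns $D$ and $s$. No orbit classification, apolarity, identifiability or smoothness criterion for secant varieties is needed. The dimension of the secant variety and the identifiability of its points outside $\overline{\Sigma_2}$ come out as consequences.

The closest earlier work in method is that of Manivel and Micha\l ek \cite{MM}, which builds on the cumulant coordinates of \cite{SZ,MOZ}. They show that the secant variety is locally the product of an affine space and a cone parametrized by the minors of size at least $2$ of a generic matrix. The translation $t\mapsto g_{-A(t)}t$ used below is the first of their two changes of coordinates, and it is their observation that it turns a secant point into a combination of the minors of one matrix. Recovering a matrix from its minors is a classical theme, see \cite{BC}. What we add is the parametrization $\Phi$, which stays regular at tangent points, together with its inverse. For the easier inclusion $\overline{\Sigma_2}\subset\Sing$ we follow the idea of \cite{GS}, but always use the six tangent spaces which they use for $\Gr(3,7)$. This removes the case distinctions.

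Section \ref{sec:prelim} fixes the notation and Section \ref{sec:toy} records the cofactor identity. The coordinates are constructed in Section \ref{sec:coord}, and the theorem is deduced in Section \ref{sec:sing}.

\section{Preliminaries}\label{sec:prelim}

Throughout, $\dim V=N$ and $3\le k\le N/2$.

\paragraph{Secant and tangent points.}
Let $X\subset\bigwedge^kV$ be the cone of decomposable tensors and let $S=\overline{X+X}$ be the cone over $\sigma:=\sigma_2(\Gr(k,V))$. A nonzero $p\in X$ corresponds to a $k$-dimensional subspace $H_p\subset V$, and the tangent space to $X$ at $p$ is $T_p=\bigwedge^{k-1}H_p\wedge V$. The secant variety of a smooth projective variety is the union of the lines through two distinct points of the variety and of its tangent lines \cite[Lecture 15]{Har}. Hence
\begin{equation}\label{eq:union}
S=(X+X)\ \cup\bigcup_{0\ne p\in X}T_p\ .
\end{equation}

\paragraph{Hamming distance.}
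Two distinct points $[p],[q]$ span a line in the Grassmannian exactly when $\dim(H_p\cap H_q)=k-1$. Each step in a chain of lines therefore changes the dimension of the intersection with a fixed subspace by at most one. Exchanging basis vectors one at a time gives a shortest chain, so
\[ d(p,q)=k-\dim(H_p\cap H_q)\ . \]
The closure of $\Sigma_2=\{[p+q]\mid d(p,q)=2\}$ contains the Grassmannian, as one sees by scaling $q$ to zero. Thus \emph{$\overline{\Sigma_2}$ contains every point $[p+q]$ with $d(p,q)\le2$.}

\paragraph{Affine charts.}
Fix a splitting $V=E\oplus F$, with bases $e_1,\dots,e_k$ of $E$ and $f_1,\dots,f_{N-k}$ of $F$, and put $\omega=e_1\wedge\dots\wedge e_k$. For $I=\{i_1<\dots<i_r\}$ and $J=\{j_1<\dots<j_r\}$, let $\omega_{I,J}$ be obtained from $\omega$ by putting $f_{i_u}$ in the place of $e_{j_u}$ for every $u$. We say that $\omega_{I,J}$ has \emph{degree} $r$. These tensors form a basis of $\bigwedge^kV$. We write $t_{I,J}$ for the coordinates of a tensor $t$, and $\varphi(t)$ for the coefficient of $\omega$. We regard $\mathbb A=\{\varphi=1\}$ as an open subset of $\mathbb P(\bigwedge^kV)$. Up to a scalar, $\varphi$ is the projection $\bigwedge^kV\to\bigwedge^k(V/F)$, so it does not vanish on a given nonzero tensor when $F$ is general.

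Let $\M=\Hom(E,F)$ be the space of $(N-k)\times k$ matrices. For $A\in\M$, let $g_A$ be the automorphism of $\bigwedge^kV$ induced by $e_j\mapsto e_j+Ae_j$ and $f_i\mapsto f_i$. Then $g_Ag_B=g_{A+B}$, and $g_A-\mathrm{id}$ strictly raises degrees. By multilinearity,
\[
\gamma(A):=g_A\,\omega=\omega+A^{[1]}+\dots+A^{[k]}\ ,\qquad\text{where}\quad
A^{[r]}=\sum_{|I|=|J|=r}\det(A_{I,J})\,\omega_{I,J}
\]
and $A_{I,J}$ is the submatrix with rows $I$ and columns $J$. The subspace $H_{\gamma(A)}$ is the graph of $A$, and we have
\[
X\cap\mathbb A=\gamma(\M)\ ,\qquad
T_\omega\cap\mathbb A=\{\omega+C^{[1]}\mid C\in\M\}\ ,\qquad
d(\gamma(B),\gamma(C))=\rk(B-C)\ .
\]

\section{The toy case of a $3\times3$ matrix}\label{sec:toy}

We write $\cof M$ for the matrix of signed $2\times2$ minors (cofactors) of a $3\times3$ matrix $M$.

\begin{lemma}\label{lem:cof}
Let $M$ be an invertible $3\times3$ matrix and let $s\ne0$. Put $Y=s\cof M$ and $z=s^2\det M$. Then
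\[ M=\frac{\cof Y}{z}\qquad\text{and}\qquad s=\frac{z^2}{\det Y}\ . \]
\end{lemma}
\begin{proof}
From $Y=s\det(M)\,(M^{-1})^{\mathsf T}$ we get $\det Y=s^3\det(M)^2=z^2/s$, and then $\cof Y=\det(Y)\,(Y^{-1})^{\mathsf T}=s^2\det(M)\,M$.
\end{proof}

\section{Local coordinates on $\sigma_2(\Gr(k,V))$}\label{sec:coord}

In this section the splitting $V=E\oplus F$ and the bases are fixed.

\subsection{The parametrization}

\begin{Def}
For $(A,D,s)\in\M\times\M\times\K$, let $L(x)$ be the remainder of the vector-valued polynomial
\[ \gamma(A+xD)=g_A\big(\omega+xD^{[1]}+\dots+x^kD^{[k]}\big) \]
on division by $x^2-sx-s$. We set $\Phi(A,D,s):=L(0)$.
\end{Def}

The divisor is monic, so $\Phi$ is a polynomial map. The remainders of $1,x,x^2,x^3$ have constant terms $1,0,s,s^2$. Therefore
\begin{equation}\label{eq:Phi}
\Phi(A,D,s)=g_A\big(\omega+sD^{[2]}+s^2D^{[3]}+\text{terms of degree}\ge4\big)\ \in\mathbb A\ .
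\end{equation}

\begin{lemma}\label{lem:image}
Let $B,C\in\M$, and let $a,b\in\K$ satisfy $a+b=1$ and $ab(b-a)\ne0$. Then
\begin{align}
a\gamma(B)+b\gamma(C)&=\Phi\Big(aB+bC,\ \frac{ab}{b-a}(B-C),\ \frac{(b-a)^2}{ab}\Big)\ ,\label{eq:sec}\\
\omega+C^{[1]}&=\Phi\big(C,\ C/2,\ -4\big)\ .\label{eq:tan}
\end{align}
Moreover, the image of $\Phi$ is a dense subset of $\sigma\cap\mathbb A$.
\end{lemma}
\begin{proof}
The polynomial $L$ has degree at most one and agrees with $\gamma(A+xD)$ at the roots of $x^2-sx-s$. In \eqref{eq:sec} these roots are $\alpha=(b-a)/a$ and $\beta=(a-b)/b$. They satisfy $A+\alpha D=B$, $A+\beta D=C$ and $a\alpha+b\beta=0$, so
\[ L(0)=aL(\alpha)+bL(\beta)=a\gamma(B)+b\gamma(C)\ . \]
In \eqref{eq:tan} we divide $\gamma\big(\frac{x+2}{2}C\big)$ by $(x+2)^2$, and the remainder is $L(x)=\omega+\frac{x+2}{2}C^{[1]}$.

For any triple with $s\ne0,-4$ the two roots are distinct, so $L(0)$ is a linear combination of two points of $X$. As $S$ is closed, it contains the whole image of $\Phi$. Conversely, for general $p,q\in X$ the form $\varphi$ vanishes on none of $p,q,p\pm q$. Then $(p+q)/\varphi(p+q)$ has the form \eqref{eq:sec}, which proves density.
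\end{proof}

\subsection{The inverse}

Consider the dense open set
\[ \Omega=\{(A,D,s)\mid s\ne0\text{ and all }3\times3\text{ minors of }D\text{ are nonzero}\}\ \subset\ \M\times\M\times\K\ . \]

\begin{prop}\label{prop:chart}
The map $\Phi$ is an isomorphism from $\Omega$ onto an open subset of $\sigma$. In particular, $\dim\sigma=2k(N-k)+1$ and $\sigma$ is smooth at every point of $\Phi(\Omega)$.
\end{prop}
\begin{proof}
For $t\in\mathbb A$, let $A(t)\in\M$ be the matrix of its coordinates of degree one, and put $y=g_{-A(t)}\,t$. For $I=\{i_1<i_2<i_3\}$ and $J=\{j_1<j_2<j_3\}$ define
\[
z_{I,J}(t)=y_{I,J}\ ,\qquad
Y_{I,J}(t)=\Big((-1)^{u+v}\,y_{I\setminus\{i_u\},\,J\setminus\{j_v\}}\Big)_{1\le u,v\le3}\ .
\]
These depend polynomially on $t$. If $t=\Phi(A,D,s)$, then \eqref{eq:Phi} gives
\begin{equation}\label{eq:read}
A(t)=A\ ,\qquad Y_{I,J}(t)=s\cof(D_{I,J})\ ,\qquad z_{I,J}(t)=s^2\det(D_{I,J})\ .
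\end{equation}
Let $U\subset\mathbb A$ be the open set where all the $z_{I,J}$ and $\det Y_{I,J}$ are nonzero. By \eqref{eq:read}, $\Phi^{-1}(U)=\Omega$.

Since $k,N-k\ge3$, for each matrix position $(i,j)$ we can fix three-element sets $I\ni i$ and $J\ni j$. For $t\in U$, let $D(t)_{ij}$ be the corresponding entry of $\cof(Y_{I,J}(t))/z_{I,J}(t)$. Also let $s(t)=z_{I,J}(t)^2/\det Y_{I,J}(t)$ with $I=J=\{1,2,3\}$. This defines a morphism
\[ \Psi:U\longrightarrow\M\times\M\times\K\ ,\qquad t\longmapsto\big(A(t),D(t),s(t)\big)\ . \]
By \eqref{eq:read} and Lemma \ref{lem:cof}, $\Psi\circ\Phi$ is the identity on $\Omega$. So the morphism $\Phi\circ\Psi:U\to\mathbb A$ is the identity on $\Phi(\Omega)$. This set is dense in $\sigma\cap U$ by Lemma \ref{lem:image}, hence $\Phi\circ\Psi$ is the identity on all of $\sigma\cap U$. In particular $\Psi(\sigma\cap U)\subset\Phi^{-1}(U)=\Omega$. Thus $\Phi$ and $\Psi$ are mutually inverse isomorphisms between $\Omega$ and $\sigma\cap U$.
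\end{proof}

\section{The singular locus of $\sigma_2(\Gr(k,V))$}\label{sec:sing}

We first show that $\Sigma_2$ is singular, and then that the coordinates above reach every point outside its closure.

\begin{lemma}\label{lem:sing}
If $N\ge7$, every point of $\Sigma_2$ is singular in $\sigma$.
\end{lemma}
\begin{proof}
Put $h=k-2\ge1$ and $m=N-k-2\ge2$. Given $[t]\in\Sigma_2$, choose a basis $u_1,\dots,u_h$, $v_1,\dots,v_4$, $w_1,\dots,w_m$ of $V$ such that
\[ t=p_{12}+p_{34}\ ,\qquad\text{where}\quad p_{ij}=u_1\wedge\dots\wedge u_h\wedge v_i\wedge v_j\quad(1\le i<j\le4)\ . \]
Let $\mu$ be a wedge product of $k$ distinct basis vectors which omits at most one of the $u$'s and contains at most one of the $w$'s. Then $\mu$ shares at least $k-1$ factors with some $p_{ij}$. We claim that the line $t+\K\mu$ lies in $S$. If $p_{ij}$ is $p_{12}$ or $p_{34}$, then $p_{ij}+\K\mu\subset X$, and the line lies in $X+X$. Otherwise $p_{12}$, $p_{34}$ and $\mu$ all belong to the linear space $T_{p_{ij}}\subset S$.

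Thus every such $\mu$ belongs to the Zariski tangent space $T_tS$. Counting them according to whether a $u$ is omitted and whether a $w$ occurs, we find
\[ \dim T_tS\ \ge\ \binom42+h\binom43+m\binom41+hm\binom42\ =\ 6+4h+4m+6hm\ . \]
By Proposition \ref{prop:chart}, $\dim S=2(h+2)(m+2)+2$. Hence $\dim T_tS-\dim S\ge4(hm-1)>0$. So the cone $S$ is singular at $t$, and $\sigma$ is singular at $[t]$.
\end{proof}

\begin{lemma}\label{lem:cover}
Every point of $\sigma\setminus\overline{\Sigma_2}$ lies in $\Phi(\Omega)$ for a suitable splitting $V=E\oplus F$ and suitable bases.
\end{lemma}
\begin{proof}
Let $[t]$ be such a point. By \eqref{eq:union} there are two cases.

\emph{Secant case: $t=p+q$ with $p,q\in X$.} As $[t]\notin\overline{\Sigma_2}$, both summands are nonzero and $d(p,q)\ge3$. Take $E=H_p$ and a general complement $F$, so that $\varphi$ vanishes on none of $p,q,p\pm q$. After rescaling, $t=a\gamma(0)+b\gamma(C)$ with $a+b=1$, $ab(b-a)\ne0$ and $\rk C=d(p,q)\ge3$.

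\emph{Tangent case: $t\in T_p$.} Take $E=H_p$ and a general complement $F$, so that $\varphi(t)\ne0$. After rescaling, $t=\omega+C^{[1]}$. If $\rk C\le2$, write $C=C_1+C_2$ with $\rk C_i\le1$. Then $2t=\gamma(2C_1)+\gamma(2C_2)$, and the summands have distance $\rk(C_1-C_2)\le2$, contradicting $[t]\notin\overline{\Sigma_2}$. So again $\rk C\ge3$.

In both cases the linear map $C:E\to F$ does not depend on the bases of $E$ and $F$. Since $\rk C\ge3$, each $3\times3$ minor of $C$ is nonzero for some choice of bases. As $\GL(E)\times\GL(F)$ is irreducible, all of them are nonzero for a general choice. Now \eqref{eq:sec} or \eqref{eq:tan} expresses $t$ as $\Phi(A,D,s)$, with $s\ne0$ and $D$ a nonzero multiple of $C$. This triple lies in $\Omega$.
\end{proof}

\begin{teo}\label{thm:main}
Let $N\ge7$ and $3\le k\le N/2$. Then $\Sing\big(\sigma_2(\Gr(k,V))\big)=\overline{\Sigma_2}$.
\end{teo}
\begin{proof}
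The singular locus is closed, so it contains $\overline{\Sigma_2}$ by Lemma \ref{lem:sing}. All other points are smooth by Lemma \ref{lem:cover} and Proposition \ref{prop:chart}.
\end{proof}

\begin{obs*}
The same coordinates recover the identifiability and tangential-identifiability outside $\overline{\Sigma_2}$ proved in \cite{GS}. Suppose that $[t]\in\sigma\setminus\overline{\Sigma_2}$ is presented in two ways, each time by a decomposition or by a point of tangency. Apply the proof of Lemma \ref{lem:cover} to the first presentation, with $F$ general for both. By \eqref{eq:sec}, \eqref{eq:tan} and the identity $g_B\Phi(A,D,s)=\Phi(A+B,D,s)$, each presentation gives a triple in $\Phi^{-1}(t)$. Its points are the $[\gamma(A+xD)]$ with $x^2-sx-s=0$. Since $t\in U$, the only such triple is $\Psi(t)$, so the two presentations coincide.
\end{obs*}

\end{document}
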